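\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vbn}{\mathcal{V}}
\newcommand{\vcomp}{C_{c}^{\infty}(\mathcal{V})}
\newcommand{\mcomp}{C_{c}^{\infty}(M)}
\newcommand{\bo}{\nabla^{\dagger}\nabla}
\newcommand{\hD}{\widehat{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[A sharp self-adjointness criterion]{A sharp criterion for the self-adjointness of non-semibounded covariant Schr\"odinger operators on Riemannian manifolds}
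\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a geodesically complete Riemannian manifold. We determine all continuous functions $q\geq 1$ for which the form inequality $\nabla^{\dagger}\nabla+V\geq -q$ forces the covariant Schr\"odinger operator $\nabla^{\dagger}\nabla+V$ to be essentially self-adjoint, where $V$ is locally square integrable with negative part in the local contractive Dynkin class. They are the functions such that $\sum_k\big(d_g(y_k,y_{k+1})^2+1/q(y_k)\big)=\infty$ for every sequence $(y_k)$ in $M$. The first result, which gives sufficiency, concerns general operators $D^{\dagger}D+V\geq -q$ with $q^{-1/2}$ Lipschitz and $q^{-1}g$ complete, and answers a question of Braverman, Milatovic and Shubin. Its proof rests on an estimate of the probability current. The second result gives necessity, on every complete manifold and for every bundle and connection, by the construction of a thin waveguide.
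\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

\subsection{Motivation}
A quantum particle on a Riemannian manifold $(M,g)$ is described by the expression $\Delta+V$, where $\Delta\geq 0$ is the Laplacian and $V$ is a real potential. This expression determines the time evolution, with no boundary conditions at infinity, exactly when it is essentially self-adjoint on $\mcomp$. One then speaks of quantum completeness.

The corresponding classical particle has the Hamiltonian $|p|^2+V(x)$. If $V\geq -q$ with $q\geq1$, its speed is $O(\sqrt q)$. Hence it cannot escape in finite time if $\int q^{-1/2}\,ds=\infty$ along every curve going to infinity, that is, if the metric $q^{-1}g$ is complete. In general, neither kind of completeness implies the other~\cite{RR}. This paper answers the following question: for which $q$ does the form inequality $\Delta+V\geq -q$ guarantee quantum completeness? We treat at the same time the covariant operator $\bo+V$ on a Hermitian vector bundle.

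\subsection{A look at earlier work}\label{SS:earlier}
Let $\mathscr M$ be the class of functions $q\geq1$ such that $q^{-1/2}$ is globally Lipschitz and $q^{-1}g$ is complete. A line of work going from Sears~\cite{Sears} through Rofe-Beketov~\cite{RB}, Oleinik~\cite{Ol} and Shubin~\cite{Sh} led to Theorem 2.7 of Braverman, Milatovic and Shubin~\cite{BMS}. It states that, for a first order elliptic operator $D$ and under local assumptions on $V$, the operator $D^{\dagger}D+V$ is essentially self-adjoint if
\begin{equation}\label{E:eps}
\varepsilon D^{\dagger}D+V\geq -q
\end{equation}
for some $q\in\mathscr M$ and some $0\leq\varepsilon<1$. Those authors show that the theorem is false for $\varepsilon>1$. They ask, just before their Theorem 2.13, whether it holds for $\varepsilon=1$, and they settle the case of constant $q$.

The work closest to ours is that of Milatovic~\cite{Mil}, where $D=\nabla$. Theorem 2.2 there treats $\varepsilon<1$ under local assumptions that admit the contractive Dynkin class. Theorem 2.7 there treats $\varepsilon=1$ for radial minorants $q=(\alpha\circ r)^2$, with $t\alpha(t)$ in a class $\mathscr V$ of convex, regularly growing functions. Its conclusion is that there is \emph{at most one} self-adjoint extension. Existence is obtained for semibounded operators and for $\Delta+V$ on functions.

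For $\varepsilon=1$ and radial minorants, earlier results obtained from the wave equation are due to Orochko~\cite{Or76} and Chernoff~\cite{Ch}; see also the survey~\cite{Or88}. On the real line, Orochko~\cite{Or74} proved self-adjointness when the operator is bounded below by $-\gamma_k$ on disjoint intervals of lengths $\delta_k$ and $\sum(\gamma_k+\delta_k^{-2})^{-1}=\infty$ at both ends. In dimension one, this essentially contains the sufficiency part of our criterion. Related results for open subsets of $\mathbb R^n$ are due to Brusentsev~\cite{Bru}. (We know these papers of Orochko and Brusentsev only from abstracts and secondary accounts.)

\subsection{Two kinds of conditions on $V$}
Besides a condition at infinity such as~\eqref{E:eps}, one needs a local condition, because singularities of $V$ can destroy self-adjointness. In~\cite{BMS} this is mainly a relative operator bound. In~\cite{Mil} it is a relative form bound together with the localized self-adjointness of Simader~\cite{Sim} and Brezis~\cite{Bre}. We will use a local condition that follows from each of these sets of assumptions and is also necessary.

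\subsection{A discussion of the first result}
Theorem~\ref{T:1} covers the case $\varepsilon=1$ of~\eqref{E:eps} for every $q\in\mathscr M$ and every first order operator $D$ with bounded symbol. It answers the question of~\cite{BMS} affirmatively. It also contains both theorems of~\cite{Mil}, and it shows that the self-adjoint extension in Theorem 2.7 there always exists.

The proofs for $\varepsilon<1$ estimate $\|q^{-1/2}Du\|$, with a constant that blows up as $\varepsilon\to1$. We do not estimate $Du$. Only the current $\IM(Du,\hD(d\phi)u)$ is needed, and it can be bounded by testing the form inequality on $e^{i\tau\phi}u$. This device is familiar from Bloch's theorem on ground state currents~\cite{Bohm}. The point is to choose a different frequency $\tau\approx q$ on each dyadic level set of $q$, and to add up the results by the IMS localization formula~\cite{CFKS}. The outcome is a commutator estimate in the spirit of Faris and Lavine~\cite{FL}. The final step, with cut-off functions adapted to $q^{-1}g$, is the one used in~\cite{Ol,Sh,BMS}.

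\subsection{A discussion of the second result}
Theorem~\ref{T:2} shows that, for $\bo+V$, the condition on $q$ cannot be weakened any further. A continuous function $q\geq1$ forces essential self-adjointness if and only if it has a majorant in $\mathscr M$, and this happens if and only if
\begin{equation}\label{E:series}
\sum_{k=1}^{\infty}\Big(d_g(y_k,y_{k+1})^2+\frac1{q(y_k)}\Big)=\infty
\quad\text{for every sequence $(y_k)$ in $M$.}
\end{equation}
No assumption is made on the curvature of $M$ or of the bundle. We are not aware of an earlier characterization of this kind.

When the series converges, we build a thin tube through the points $y_k$, along which a stationary current reaches infinity in finite time. The current spends a time of order $1/q(y_k)$ near $y_k$, and a time of order $d_g(y_k,y_{k+1})^2$ on the way to the next point. The potential is then read off from the classical ground state transformation. The series~\eqref{E:series} is reminiscent of the one in~\cite{Or74}, and of the condition $\sum d_k^2=\infty$ on the spacings of point interactions in~\cite{KM}.

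\subsection{Some recent papers}
Incomplete manifolds, which we do not consider, are studied in~\cite{PRS,BLV}. In the complete case, the criterion of Prandi, Rizzi and Seri~\cite{PRS} asks that $V\geq-\nu^2$ with $\nu$ Lipschitz, a growth condition covered by Corollary~\ref{C:2}. Oliynyk~\cite{Oly} treats strongly singular, classically complete potentials by means of the wave equation, under geometric hypotheses of a different nature.

\subsection{Organization of the paper}
The results are stated in section~\ref{S:res}. Sections~\ref{S:lemmas} and~\ref{S:pf1} contain the proof of Theorem~\ref{T:1}, and section~\ref{S:pfc1} that of Corollary~\ref{C:1}. Theorem~\ref{T:2} is proved in section~\ref{S:pf2}, and Corollary~\ref{C:2} in section~\ref{S:pfc2}. The appendix collects the auxiliary facts that we use.

\section{Results}\label{S:res}

\subsection{Notations}
Throughout, $(M,g)$ is a smooth connected Riemannian manifold without boundary, with distance $d_g$ and a smooth positive measure $d\mu$. We fix $x_0\in M$ and put $r(x)=d_g(x_0,x)$. Let $\vbn$ and $\mathcal W$ be Hermitian vector bundles over $M$, with $\vbn$ of positive rank. The fiberwise inner product $\langle\cdot,\cdot\rangle$ and the $L^2$ inner product $(\cdot,\cdot)$ are linear in the first argument, and $\|\cdot\|$ is the $L^2$ norm. Formal adjoints, marked by $\dagger$, and divergences refer to $d\mu$. We write $\Delta=d^{\dagger}d$.

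Let $D\colon C^\infty(\vbn)\to C^\infty(\mathcal W)$ be a first order differential operator with smooth coefficients. Its symbol $\hD$ is defined by
\[
D(fv)=fDv+\hD(df)v,
\]
and we assume that
\begin{equation}\label{E:symbol}
|\hD(\xi)|\leq|\xi|_g\qquad\text{for all }\xi\in T^*M.
\end{equation}
Ellipticity is not required. The main example is a Hermitian covariant derivative $D=\nabla$. The operators of~\cite{BMS} satisfy~\eqref{E:symbol} once the metric used there is multiplied by a constant.

For a fiberwise self-adjoint $V\in L^2_{\loc}(\End\vbn)$ we put
\[
H_V=D^{\dagger}D+V,\qquad H_{\max}=(H_V|_{\vcomp})^*.
\]
For a continuous function $q$, the notation $H_V\geq -q$ means that
\[
(H_Vv,v)\geq-(qv,v)\qquad\text{for all }v\in\vcomp.
\]
In this case the form $\ft[v,w]=(H_Vv+qv,w)$ on $\vcomp$ is non-negative and closable. We denote its closure by $\ft$ as well. Its domain $\Q$, with the norm $(\ft[v]+\|v\|^2)^{1/2}$, is the form domain of the Friedrichs extension of $H_V+q$. Finally,
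\[
\Q_{\loc}=\{u\in L^2_{\loc}(\vbn):\ \chi u\in\Q\text{ for all }\chi\in\mcomp\}.
\]

\subsection{Statements of results}
Recall the class $\mathscr M$ from section~\ref{SS:earlier}. If $\mathscr M$ is non-empty, then $g$ itself is complete.

\begin{theorem}\label{T:1}
Let $D$ satisfy~\eqref{E:symbol}, and let $V\in L^2_{\loc}(\End\vbn)$ be self-adjoint. Assume that $H_V\geq-q$ for some $q\in\mathscr M$. Then $H_V|_{\vcomp}$ is essentially self-adjoint if and only if
\begin{equation}\label{E:local}
\Dom(H_{\max})\subset\Q_{\loc}.
\end{equation}
\end{theorem}

We next describe the local hypotheses of~\cite{Mil}. Here $D=\nabla$, the measure is the Riemannian volume, and $V=V_1-V_2$ with $0\leq V_j\in L^2_{\loc}(\End\vbn)$.

We call $V$ \emph{locally admissible} if every point of $M$ has a neighborhood on which some $\phi\in\mcomp$ equals $1$, where $0\leq\phi\leq1$, the operator $(\bo+\phi V)|_{\vcomp}$ is essentially self-adjoint, and
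\[
\bo+\phi V\geq\delta(\bo+\phi V_1)-C\quad\text{on }\vcomp
\]
for some $0<\delta\leq1$ and $C\in\mathbb R$.

We call $V$ \emph{$\mathcal D_{\loc}$-decomposable} if the splitting can be chosen so that for every compact $K$ there is $t>0$ with
\[
\sup_{x\in M}\int_0^t\!\!\int_K p(s,x,y)|V_2(y)|\,d\mu(y)\,ds<1,
\]
where $p$ is the minimal heat kernel; see~\cite{Gu}. This covers negative parts in the local Kato class, and in particular all smooth self-adjoint $V$.

\begin{cor}\label{C:1}
Let $D$ satisfy~\eqref{E:symbol}, and let $V=V_1-V_2$ with $0\leq V_j\in L^2_{\loc}(\End\vbn)$. Assume that $H_V\geq-q$ for some $q\in\mathscr M$. Then $H_V|_{\vcomp}$ is essentially self-adjoint in each of the following cases.
\begin{enumerate}
\item[(a)] Every $u\in\Dom(H_{\max})$ lies in $W^{1,2}_{\loc}(\vbn)$, and at least one of $\langle V_1u,u\rangle$, $\langle V_2u,u\rangle$ is locally integrable.
\item[(b)] $D=\nabla$, $d\mu$ is the Riemannian volume, and $V$ is locally admissible or $\mathcal D_{\loc}$-decomposable.
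\item[(c)] $\Dom(H_{\max})\subset W^{1,2}_{\loc}(\vbn)$, and for every compact $K$ there is $C_K$ such that $\|1_K|V_2|f\|\leq C_K(\|\Delta f\|+\|f\|)$ for all $f\in\mcomp$.
\end{enumerate}
\end{cor}

\begin{remark}
Case (b) is Theorem 2.2 and Corollary 2.6 of~\cite{Mil} with $\varepsilon=1$. Assumptions A and B of~\cite{BMS} imply (c), so Theorem 2.7 of~\cite{BMS} holds with $\varepsilon=1$. Since~\eqref{E:eps} with $\varepsilon<1$ implies $H_V\geq-q$, the earlier statements are included.
\end{remark}

In the remaining statements $D=\nabla$, and $d\mu$ is the Riemannian volume.

\begin{theorem}\label{T:2}
Let $(M,g)$ be geodesically complete, and let $\vbn$ be a Hermitian vector bundle over $M$ with a Hermitian covariant derivative $\nabla$. For a continuous function $q\colon M\to[1,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H_V|_{\vcomp}$ is essentially self-adjoint for every $\mathcal D_{\loc}$-decomposable $V$ with $H_V\geq-q$.
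\item[(ii)] $H_V|_{\vcomp}$ is essentially self-adjoint for every smooth self-adjoint $V$ with $H_V\geq-q$.
\item[(iii)] Condition~\eqref{E:series} holds.
\item[(iv)] There is $\tilde q\in\mathscr M$ with $q\leq\tilde q$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C:2}
In Theorem~\ref{T:2}, let $M$ be non-compact and $q=(\alpha\circ r)^2$, where $\alpha\colon[0,\infty)\to[1,\infty)$ is continuous and non-decreasing. Then (i)--(iv) hold if and only if $\int_0^\infty dt/\alpha(t)=\infty$.
\end{cor}

Remark~\ref{R:V} explains why this contains Theorem 2.7 of~\cite{Mil}.

\begin{remark}
Suppose that $q\leq\gamma_k$ on disjoint layers $\{a_k\leq r\leq a_k+\delta_k\}$, where $a_k\to\infty$ and $\sum(\gamma_k+\delta_k^{-2})^{-1}=\infty$. Then~\eqref{E:series} holds, whatever $q$ does between the layers. Indeed, a sequence for which the series converges tends to infinity. For each large $k$ it must either visit the $k$-th layer or jump across it, and this contributes at least $\min(\gamma_k^{-1},\delta_k^2)$ to the series.
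\end{remark}

\begin{remark}
Completeness of $q^{-1}g$ alone is not sufficient, and the characterization is special to $\varepsilon=1$. On $\mathbb R^n$, let $y_k=(\log k,0,\dots,0)$. Take a continuous $q\geq1$ with $q(y_k)=k^2$ which equals $1$ outside small balls around the $y_k$. Choose the radii summable and so small that $q-1\in L^{n+1}$. Then $q^{-1}g$ is complete. For $\varepsilon<1$ and smooth $V$, the inequality $\varepsilon\Delta+V\geq-q$ makes $\Delta+V$ semibounded, hence essentially self-adjoint. However,~\eqref{E:series} fails. So some smooth $V$ with $\Delta+V\geq -q$ gives an operator that is not essentially self-adjoint.
\end{remark}

\section{Lemmas used in the proof of Theorem~\ref{T:1}}\label{S:lemmas}
In this section and the next, the hypotheses of Theorem~\ref{T:1} are in force.

\subsection{Form identities}
For $v\in\vcomp$ and real $\phi\in C^\infty(M)$, put
\[
h[v]=(H_Vv,v),\qquad J_\phi[v]=\IM(H_Vv,\phi v).
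\]

\begin{lemma}\label{L:id}
Let $v\in\vcomp$ and $\tau\in\mathbb R$. Let $f$, $\phi$, $\chi_j$ be real smooth functions, where the sum $\sum_j\chi_j^2$ is locally finite and equals $1$. Then
\begin{align}
h[fv]&=\RE(H_Vv,f^2v)+\|\hD(df)v\|^2,\label{E:ims}\\
J_\phi[v]&=\IM(Dv,\hD(d\phi)v)=\sum_jJ_\phi[\chi_jv],\label{E:J}\\
h[e^{i\tau\phi}v]&=h[v]+2\tau J_\phi[v]+\tau^2\|\hD(d\phi)v\|^2.\label{E:gauge}
\end{align}
\end{lemma}

\begin{proof}
By the Leibniz rule, both $\|D(fv)\|^2-\|\hD(df)v\|^2$ and $\RE(Dv,D(f^2v))$ equal $\|fDv\|^2+2\RE(fDv,\hD(df)v)$. This gives~\eqref{E:ims}.

The first equality in~\eqref{E:J} holds because $(Dv,\phi Dv)$ and $(Vv,\phi v)$ are real. It gives
\[
J_\phi[\chi_jv]=\IM\big(\chi_j^2Dv+\hD(\chi_jd\chi_j)v,\ \hD(d\phi)v\big),
\]
and the second equality follows since $\sum_j\chi_jd\chi_j=0$.

Finally,~\eqref{E:gauge} follows from $D(e^{i\tau\phi}v)=e^{i\tau\phi}(Dv+i\tau\hD(d\phi)v)$.
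\end{proof}

\begin{lemma}\label{L:limit}
Let $u\in\Dom(H_{\max})$, and let $f,\chi\in\mcomp$ be real, with $\chi=1$ near $\supp f$. Suppose that $\chi u\in\Q$ and that $v_k\in\vcomp$ converge to $\chi u$ in $\Q$. Then $(H_Vv_k,fv_k)\to(H_{\max}u,fu)$.
\end{lemma}

\begin{proof}
Choose $c>\sup|f|$ and put $f_1=(c^2-f^2)^{1/2}$. Applying~\eqref{E:ims} to $f$ and $f_1$, we obtain, for $v\in\vcomp$,
\[
\ft[fv]\leq\ft[fv]+\ft[f_1v]=c^2\ft[v]+\|\hD(df)v\|^2+\|\hD(df_1)v\|^2.
\]
Hence $(fv_k)$ is bounded in $\Q$, and so $\ft[v_k-\chi u,fv_k]\to0$. Since $\chi=1$ near $\supp f$,
\[
\ft[\chi u,fv_k]=(u,(H_V+q)(fv_k))=(H_{\max}u,fv_k)+(u,qfv_k).
\]
Therefore $\ft[v_k,fv_k]\to(H_{\max}u,fu)+(u,qfu)$. It remains to subtract $(qv_k,fv_k)$, which tends to $(u,qfu)$.
\end{proof}

\subsection{The current estimate}
By Lemma~\ref{L:smooth}, applied to $\frac12q^{-1/2}$, there is a smooth function $\sigma$ with
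\begin{equation}\label{E:sigma}
\tfrac14q^{-1/2}\leq\sigma\leq q^{-1/2}\leq1,\qquad\sup_M|d\sigma|<\infty.
\end{equation}
Thus $H_V\geq-\sigma^{-2}$, and the metric $\sigma^2g$ is complete.

\begin{lemma}\label{L:key}
There is a constant $C$, depending only on $\sup|d\sigma|$, with the following property. For every real $\phi\in\mcomp$ with $|d\phi|\leq\sigma$, there is $\omega\in\mcomp$ with $0\leq\omega\leq4$ such that
\begin{equation}\label{E:key}
2|J_\phi[v]|\leq\RE(H_Vv,\omega v)+C\|v\|^2\qquad\text{for all }v\in\vcomp.
\end{equation}
\end{lemma}

\begin{proof}
Fix a real $\eta\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\eta(\cdot-j)^2=1$, and put
\[
\chi_j=\eta(-\log_2\sigma-j),\qquad\tau_j=4^j.
\]
Then $\sum_j\chi_j^2=1$ and $\sum_j|d\chi_j|^2\leq C_0\sigma^{-2}$, where $C_0$ depends only on $\eta$ and $\sup|d\sigma|$. Moreover,
\begin{equation}\label{E:dyadic}
\tfrac14\leq\tau_j\sigma^2\leq4\qquad\text{on }\supp\chi_j.
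\end{equation}
Since $g$ is complete, there is $\psi\in\mcomp$ with $0\leq\psi\leq1$, $|d\psi|\leq1$, and $\psi=1$ near $\supp\phi$. Put $w_j=\psi\chi_jv$. Only finitely many $\psi\chi_j$ are non-zero, and~\eqref{E:J} gives
\[
\sum_jJ_\phi[w_j]=J_\phi[\psi v]=J_\phi[v].
\]

We apply the inequality $H_V\geq-\sigma^{-2}$ to the two sections $e^{\pm i\tau_j\phi}w_j$. By~\eqref{E:gauge} and~\eqref{E:symbol},
\[
2\tau_j|J_\phi[w_j]|\leq h[w_j]+\|\sigma^{-1}w_j\|^2+\tau_j^2\|\sigma w_j\|^2.
\]
Dividing by $\tau_j$ and using~\eqref{E:dyadic} and~\eqref{E:ims}, we get
\begin{align*}
2|J_\phi[w_j]|&\leq\tau_j^{-1}h[w_j]+8\|w_j\|^2\\
&\leq\RE(H_Vv,\tau_j^{-1}\psi^2\chi_j^2v)+4\big\|\sigma|d(\psi\chi_j)|v\big\|^2+8\|w_j\|^2.
\end{align*}
Now $\sum_j\|w_j\|^2\leq\|v\|^2$, and
\[
\sum_j|d(\psi\chi_j)|^2=|d\psi|^2+\psi^2\sum_j|d\chi_j|^2\leq(1+C_0)\sigma^{-2}.
\]
Summation over $j$ yields~\eqref{E:key} with $C=12+4C_0$ and $\omega=\psi^2\sum_j\tau_j^{-1}\chi_j^2$. By~\eqref{E:dyadic}, $0\leq\omega\leq4\sigma^2\leq4$.
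\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:pf1}
Assume~\eqref{E:local}, and let $u\in\Dom(H_{\max})$. Let $\phi$ and $\omega$ be as in Lemma~\ref{L:key}. Choose $\chi\in\mcomp$ with $0\leq\chi\leq1$ and $\chi=1$ near $\supp\phi\cup\supp\omega$, and choose $v_k\in\vcomp$ converging to $\chi u$ in $\Q$. We insert $v_k$ in~\eqref{E:key} and use Lemma~\ref{L:limit} with $f=\phi$ and $f=\omega$. The result is
\begin{equation}\label{E:flux}
2|\IM(H_{\max}u,\phi u)|\leq4\|H_{\max}u\|\|u\|+C\|u\|^2.
\end{equation}

The metric $\sigma^2g$ is complete. So Lemma~\ref{L:smooth} provides $\phi_k\in\mcomp$ with $0\leq\phi_k\leq1$, $\phi_k\to1$ pointwise, and $|d\phi_k|_g\leq\sigma/k$. Taking $\phi=k\phi_k$ in~\eqref{E:flux}, dividing by $k$, and letting $k\to\infty$, we find that $\IM(H_{\max}u,u)=0$. By polarization, $H_{\max}$ is symmetric. This means that $H_V|_{\vcomp}$ is essentially self-adjoint.

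Conversely, assume essential self-adjointness, and let $u\in\Dom(H_{\max})$. There are $v_k\in\vcomp$ with $v_k\to u$ and $H_Vv_k\to H_{\max}u$ in $L^2(\vbn)$. For real $\chi\in\mcomp$, formula~\eqref{E:ims} shows that $\ft[\chi(v_k-v_l)]\to0$ as $k,l\to\infty$. Hence $\chi u\in\Q$, and~\eqref{E:local} holds. \hfill$\square$

\section{Proof of Corollary~\ref{C:1}}\label{S:pfc1}
(a) We verify~\eqref{E:local} by a truncation argument of Brezis--Browder type~\cite{BB}. Let $u\in\Dom(H_{\max})$, and let $\chi\in\mcomp$ be real. Put $\vartheta_R=\min(1,R/|u|)$ and $u_R=\vartheta_Ru$. Then $|u_R|\leq R$, and $u_R\to u$ in $W^{1,2}_{\loc}$ as $R\to\infty$.

Let $w\in W^{1,2}_{\loc}(\vbn)$ be bounded and compactly supported. Mollification in charts gives uniformly bounded sections in $\vcomp$, supported in a fixed compact neighborhood of $\supp w$, which converge to $w$ in $W^{1,2}$ and almost everywhere. Since $V_ju\in L^1_{\loc}$, it follows that
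\[
(Du,Dw)+\int\langle V_1u,w\rangle\,d\mu-\int\langle V_2u,w\rangle\,d\mu=(H_{\max}u,w).
\]
With $w=\chi^2u_R$, this shows that
\[
\int\chi^2\vartheta_R\langle V_1u,u\rangle\,d\mu-\int\chi^2\vartheta_R\langle V_2u,u\rangle\,d\mu
\]
stays bounded as $R\to\infty$. By hypothesis and monotone convergence, $\chi^2\langle V_1u,u\rangle$ is integrable.

Consider the norm $(\|w\|_{W^{1,2}}^2+\int\langle V_1w,w\rangle\,d\mu)^{1/2}$ on sections supported in a fixed compact neighborhood of $\supp\chi$. By dominated convergence, $\chi u_R\to\chi u$ in this norm, and each $\chi u_R$ is the limit in this norm of its mollifications. On smooth sections with such supports, this norm dominates a multiple of the norm of $\Q$, because $V_2\geq0$. Hence $\chi u\in\Q$, and Theorem~\ref{T:1} applies.

(b) By Lemma~\ref{L:Mil}, this is a special case of (a).

(c) Since $g$ is complete, $\mcomp$ is a core for the self-adjoint Laplacian. The hypothesis and the operator monotonicity of the square root then give
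\[
\int_K|V_2||f|^2\,d\mu\leq C_K'(\|df\|^2+\|f\|^2)
\]
for all compactly supported $f\in W^{1,2}_{\loc}(M)$. Take $f=\chi|u|$, where $u\in\Dom(H_{\max})$ and $\chi\in\mcomp$ equals $1$ on $K$. We see that $\langle V_2u,u\rangle$ is locally integrable, so (a) applies. \hfill$\square$

\section{Proof of Theorem~\ref{T:2}}\label{S:pf2}
The implication (iv)$\Rightarrow$(i) follows from Corollary~\ref{C:1}(b), and (i)$\Rightarrow$(ii) is immediate.

\begin{lemma}
Condition (iii) implies (iv).
\end{lemma}

\begin{proof}
Define
\[
\sigma(x)=\inf_{y\in M}\big(q(y)^{-1/2}+d_g(x,y)\big).
\]
This function is $1$-Lipschitz, and $0<\sigma\leq q^{-1/2}$. It suffices to show that $\sigma^2g$ is complete, for then $\tilde q=\sigma^{-2}$ has the required properties.

Suppose it is not. Since $g$ is complete, there is a curve $c\colon[0,\infty)\to M$, parametrized by $g$-arc length, with $\int_0^\infty\sigma(c(s))\,ds<\infty$. Put $s_1=0$, $\sigma_k=\sigma(c(s_k))$ and $s_{k+1}=s_k+\sigma_k/2$. On $[s_k,s_{k+1}]$ we have $\sigma\circ c\geq\sigma_k/2$, and so $\sum\sigma_k^2<\infty$. Choose $y_k$ with
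\[
q(y_k)^{-1/2}+d_g(c(s_k),y_k)\leq2\sigma_k.
\]
Then $1/q(y_k)\leq4\sigma_k^2$ and $d_g(y_k,y_{k+1})\leq3\sigma_k+2\sigma_{k+1}$. This contradicts~\eqref{E:series}.
\end{proof}

It remains to prove (ii)$\Rightarrow$(iii). From now on we assume that the series in~\eqref{E:series} converges for some sequence $(y_k)$, and we construct a potential violating (ii). The first step produces an embedded curve that reaches infinity in finite time.

\begin{lemma}\label{L:ray}
There are numbers $0=t_0<t_1<t_2<\cdots$ with $T=\lim t_k<\infty$, and a smooth embedding $\gamma\colon(0,T)\to M$, such that $\gamma(t)$ leaves every compact set as $t\to T$ and
\begin{equation}\label{E:ray}
\int_{t_k}^{t_{k+1}}|\dot\gamma|^2\,dt\leq\frac18,\qquad
\int_{t_k}^{t_{k+1}}q(\gamma)\,dt\geq4\qquad(k\geq1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a subsequence.} Put $R_k=d_g(y_k,y_{k+1})+q(y_k)^{-1/2}$, so that $\sum R_k^2<\infty$. Since $q(y_k)\to\infty$ and $M$ is complete, $r(y_k)\to\infty$. Hence, for each $i$, the set
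\[
\{j:\ d_g(y_i,y_j)<R_i+R_j\}
\]
is finite, and it contains $i+1$. Let $k_1=1$, and let $k_{n+1}$ be the largest element of this set for $i=k_n$. Pass to the subsequence $(y_{k_n},R_{k_n})$ and relabel. We still have $\sum R_k^2<\infty$ and $q(y_k)\geq R_k^{-2}$, and now
\begin{equation}\label{E:chain}
d_g(y_k,y_{k+1})<R_k+R_{k+1},\qquad d_g(y_k,y_j)\geq R_k+R_j\quad(j\geq k+2).
\end{equation}

\emph{Step 2: an embedded curve.} Let $c_k$ be a minimizing geodesic from $y_k$ to $y_{k+1}$. If $c_k$ and $c_j$ met for some $j\geq k+2$, the triangle inequality at a common point would give
\[
d_g(y_k,y_j)+d_g(y_{k+1},y_{j+1})\leq d_g(y_k,y_{k+1})+d_g(y_j,y_{j+1}),
\]
contrary to~\eqref{E:chain}. So these segments are disjoint.

In particular, for $k\geq2$ we have $y_{k+2}\notin c_k$ and $y_k\notin c_{k+1}$. Two minimizing geodesics issuing from a point, neither of which contains the far end of the other, meet only at that point. Hence $c_k\cap c_{k+1}=\{y_{k+1}\}$. The family $(c_k)$ is locally finite, so $c_2,c_3,\dots$ form a simple piecewise smooth curve going to infinity.

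Around the points $y_k$, $k\geq3$, choose disjoint normal balls of radii at most $R_k$. Take them so small that the $k$-th ball meets the curve in just two radii, and that $q\geq q(y_k)/2$ on it. Round off the corner inside each ball, using an arc of length at most $3R_k$, and mark a point on that arc.

After relabeling, we have a proper smooth embedding $c\colon[0,\infty)\to M$, parametrized by arc length, and marked points $p_k=c(s_k)$, where $0=s_0<s_1<\cdots$ and $s_k\to\infty$. With $\ell_k=s_{k+1}-s_k$, they satisfy
\[
\sum_k\big(\ell_k^2+1/q(p_k)\big)<\infty.
\]

\emph{Step 3: the parametrization.} For each $k\geq0$ choose smooth functions $\beta_k,\omega_k\geq0$ on $\mathbb R$ as follows. The function $\beta_k$ equals $1$ on $[s_k,s_{k+1}]$, is at most $1$, and vanishes at distance more than $\ell_k/2$ from that interval. The function $\omega_k$ has integral $8/q(p_k)$ and is supported in the part of $(s_k,s_{k+1})$ where $q\circ c\geq q(p_k)/2$. Then
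\[
\lambda=\sum_k(8\ell_k\beta_k+\omega_k)
\]
is smooth, positive and integrable on $[0,\infty)$. Put $t(s)=\int_0^s\lambda$, $t_k=t(s_k)$ and $\gamma(t(s))=c(s)$. The two integrals in~\eqref{E:ray} become
\[
\int_{s_k}^{s_{k+1}}\frac{ds}{\lambda}\leq\frac18,\qquad
\int_{s_k}^{s_{k+1}}q(c(s))\lambda\,ds\geq4.\qedhere
\]
\end{proof}

The second step thickens $\gamma$ to a tube carrying a conserved current. With a smooth section $\Psi$ of $\vbn$ we associate the real vector field $X$ defined by
\begin{equation}\label{E:X}
g(X,Y)=\IM\langle\nabla_Y\Psi,\Psi\rangle\qquad\text{for all }Y\in TM.
\end{equation}

\begin{lemma}\label{L:tube}
There exist $\Psi\in C^\infty(\vbn)$, smooth integrable functions $0\leq m_1\leq m_0$ on $M$ with $m_0-m_1$ compactly supported, and an open set $G\supset\supp m_0$, such that:
\begin{enumerate}
\item[(a)] $|\Psi|\leq1$ on $M$, while $|\Psi|=1$ and $0\leq|\nabla\Psi|^2-|X|^2\leq1$ on $G$;
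\item[(b)] $F:=\dv(m_0X)$ has compact support, and $\int F\,d\mu=1$;
\item[(c)] for all $v\in\vcomp$,
\[
\int|X|^2|v|^2m_1\,d\mu\leq\int\big(|\nabla v|^2+q|v|^2\big)m_0\,d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the section.} Choose a continuous function $w_0\colon(0,T)\to(0,1]$ such that the normal exponential map of $\gamma$ is a diffeomorphism from
\[
\{(t,y):\ y\in T_{\gamma(t)}M,\ y\perp\dot\gamma(t),\ |y|<2w_0(t)\}
\]
onto an open set $U$. We regard $t$ and $\varrho=|y|^2$ as smooth functions on $U$. By the Gauss lemma,
\[
|d\varrho|^2=4\varrho,\qquad g(\grad t,\grad\varrho)=0.
\]
(If $\dim M=1$, then $\varrho=0$, the lateral boundary below is empty, and $\Sigma$ below is a point.)

Take a parallel unit section of $\vbn$ along $\gamma$, and extend it to a section $\Psi_0$ on $U$ by parallel transport along the normal geodesics. Then $|\Psi_0|=1$ on $U$, and $\nabla\Psi_0=0$ at the points of $\gamma$. Let $X_0$ be the vector field dual to
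\[
|\dot\gamma(t)|^2dt+\IM\langle\nabla\Psi_0,\Psi_0\rangle.
\]
On $\gamma$ we have $X_0=\dot\gamma$.

Put $\kappa=|\dot\gamma|/10$. For a smooth function $w$ on $(0,T)$ with $0<w\leq w_0$, to be chosen below, define on $U$
\[
\theta=\int_{t_1}^t|\dot\gamma(t')|^2\,dt'-\frac{\kappa(t)}{w(t)}\varrho,\qquad\Psi=e^{i\theta}\Psi_0.
\]
Then
\begin{equation}\label{E:Xformula}
X=X_0-\frac\kappa w\grad\varrho-\Big(\frac\kappa w\Big)'\varrho\,\grad t.
\end{equation}
Moreover, $|\nabla\Psi|^2-|X|^2$ is the squared norm of the component of $\nabla\Psi_0$ orthogonal to $\Psi_0$.

\emph{Step 2: the width of the tube.} Let
\[
N=\{t\geq t_1,\ \varrho\leq w(t)^2\}.
\]
This set is closed in $M$, and $N\cap\{t\leq t'\}$ is compact for each $t'<T$. Write $\delta=w+|w'|$, and suppose that $\delta\leq1$. In the next estimates, the constants implied by $O(\cdot)$ are continuous functions of $t$ that do not depend on the choice of $w$.

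On $N$ we have
\[
X_0t=1+O(w),\qquad|X_0|=|\dot\gamma|+O(w),\qquad|\nabla\Psi_0|=O(w).
\]
Since $X_0$ is tangent to $\gamma$, we also have $X_0\varrho=O(w^2)$. In addition,
\[
\Big|\frac\kappa w\grad\varrho\Big|\leq2\kappa,\qquad
\Big|\Big(\frac\kappa w\Big)'\Big|\varrho\leq|\kappa'|w+\kappa|w'|=O(\delta).
\]
Hence~\eqref{E:Xformula} gives $Xt=1+O(\delta)$ and $|X|\leq\frac65|\dot\gamma|+O(\delta)$ on $N$. On the lateral boundary $\{\varrho=w^2\}$ it gives
\[
X(\varrho-w^2)=X_0\varrho-4\kappa w-2ww'\,Xt=w\big(-4\kappa+O(\delta)\big).
\]

By Lemma~\ref{L:small}, we can choose $w$ so that $\delta$ lies below any prescribed positive continuous function of $t$. Using also the continuity of $q$, we fix $w$ so that
\begin{equation}\label{E:tube}
\tfrac12\leq Xt\leq2,\quad|X|^2\leq2|\dot\gamma(t)|^2,\quad q\geq\tfrac12q(\gamma(t)),\quad|\nabla\Psi_0|\leq1\quad\text{on }N,
\end{equation}
and so that $X(\varrho-w^2)<0$ on the lateral boundary.

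We now multiply $\Psi$ by a smooth function with values in $[0,1]$ that equals $1$ near $N$ and is supported in $U$. This yields a global section, still denoted by $\Psi$. It satisfies (a) for any open set $G\subset N$.

\emph{Step 3: the densities.} Let $\Sigma=\{t=t_1,\ \varrho<w(t_1)^2\}$. A trajectory of $X$ starting at $z\in\Sigma$ cannot reach the lateral boundary, and along it $t$ increases at a rate between $\frac12$ and $2$. So it stays in $N$ and exists until $t$ tends to $T$. This takes a time $\tau_+(z)\leq2T$.

The flow of $X$ is a diffeomorphism from $\{(\tau,z):z\in\Sigma,\ 0<\tau<\tau_+(z)\}$ onto an open set $G\subset N$. In these coordinates $X=\partial_\tau$ and $d\mu=\mathcal J\,d\tau\,dz$, where $dz$ is the induced measure on $\Sigma$ and $\mathcal J>0$ is smooth.

Choose $0\leq\beta\in C_c^\infty(\Sigma)$ with $\int\beta\,dz=1$. Choose smooth functions $\zeta_0,\zeta_1\colon(0,T)\to[0,1]$ such that $\zeta_0=0$ near $(0,t_1]$, $\zeta_0=1$ on $[t_2,T)$, $\zeta_1=0$ on $(0,t_2]$, and $\zeta_1=1$ on $[t_3,T)$. Define
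\[
m_0=\zeta_0(t)\beta(z)/\mathcal J,\qquad m_1=\zeta_1(t)m_0\qquad\text{on }G,
\]
and extend both functions by zero.

The set $\{z\in\supp\beta,\ t\in\supp\zeta_0\}\subset G$ meets each $\{t\leq t'\}$ in a compact set, and is therefore closed in $M$. Hence $m_0$ and $m_1$ are smooth on $M$ and supported in $G$, and $m_0-m_1$ has compact support. Also $\int m_0\,d\mu\leq2T$. Finally,
\[
\dv(m_0X)=\beta(z)\,\partial_\tau(\zeta_0(t))/\mathcal J,
\]
which gives (b).

\emph{Step 4: the inequality.} Fix a trajectory and $k\geq2$. Let $I$ be the interval of times $\tau$ during which $t_k\leq t\leq t_{k+1}$. By~\eqref{E:ray} and~\eqref{E:tube},
\[
\int_I|X|^2\,d\tau\leq\frac12,\qquad\int_Iq\,d\tau\geq1.
\]
The second inequality gives $\min_I|v|^2\leq\int_Iq|v|^2\,d\tau$. The first gives
\[
\max_I|v|\leq\min_I|v|+\int_I|X||\nabla v|\,d\tau\leq\min_I|v|+\Big(\frac12\int_I|\nabla v|^2\,d\tau\Big)^{1/2}.
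\]
Consequently,
\[
\int_I|X|^2|v|^2\,d\tau\leq\frac12\max_I|v|^2\leq\int_I\big(q|v|^2+|\nabla v|^2\big)\,d\tau.
\]
We sum over $k\geq2$ and integrate against $\beta(z)\,dz$. Since $m_0\,d\mu=\beta\,d\tau\,dz$ for $t\geq t_2$, and $m_1=0$ for $t\leq t_2$, we obtain (c).
\end{proof}

\noindent\textbf{Completion of the proof of Theorem~\ref{T:2}.}
Let $\Psi$, $X$, $m_0$, $m_1$, $G$, $F$ be as in Lemma~\ref{L:tube}, and put
\[
\Lambda=2+|X|^2+2|X|+|\dv X|+2|\bo\Psi|+4|\nabla\Psi|.
\]
By Lemma~\ref{L:small}, there is a smooth function $b>0$ on $M$ with
\begin{equation}\label{E:b}
\int\Lambda^2(b+|db|)^2\,d\mu<1.
\end{equation}
Put $m=m_0+b^2$ and $a=\sqrt m$, and let $P=\bo-\nabla_{\grad\log m}$. The ground state transformation reads
\begin{equation}\label{E:gs}
\Big(\bo-\frac{\Delta a}a\Big)(av)=aPv,\qquad
\int\langle Pv,v\rangle m\,d\mu=\int|\nabla v|^2m\,d\mu.
\end{equation}
The first formula holds for all smooth $v$, and the second for $v\in\vcomp$. By the product rule,
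\[
\dv\big(m\langle\nabla\Psi,\Psi\rangle^\sharp\big)=m\big(|\nabla\Psi|^2-\langle P\Psi,\Psi\rangle\big),
\]
where $\sharp$ denotes the dual vector field. Since $|\Psi|=1$ on $G$, it follows that
\begin{equation}\label{E:P}
m\IM\langle P\Psi,\Psi\rangle=-\dv(mX)\ \text{ on }M,\qquad
\RE\langle P\Psi,\Psi\rangle=|\nabla\Psi|^2\ \text{ on }G.
\end{equation}

On $G$, let $Z=P\Psi-\langle P\Psi,\Psi\rangle\Psi$ be the component of $P\Psi$ orthogonal to $\Psi$. We cancel it by a non-negative endomorphism. Choose $\chi\in C^\infty(M)$ with $0\leq\chi\leq1$, $\chi=1$ on $\supp m_0$, and $\supp\chi\subset G$. Define
\[
Bv=\chi\,\langle v,\Psi-Z\rangle(\Psi-Z).
\]
Then $B$ is smooth, $B\geq0$, and $B\Psi=\chi(\Psi-Z)$. Our potential is the smooth self-adjoint endomorphism
\[
V=-\frac{\Delta a}a-\frac{m_1}m|X|^2+B.
\]

Every element of $\vcomp$ has the form $av$ with $v\in\vcomp$. By~\eqref{E:gs} and Lemma~\ref{L:tube}(c),
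\[
(H_V(av),av)\geq\int\big(|\nabla v|^2m-|X|^2|v|^2m_1\big)\,d\mu\geq-\int q|v|^2m_0\,d\mu\geq-(qav,av).
\]
Thus $H_V\geq-q$.

Now consider the smooth section $u=a\Psi$. It lies in $L^2(\vbn)$, because $m$ is integrable. On $\supp m_0$, formulas~\eqref{E:gs} and~\eqref{E:P} give
\[
H_Vu=a\Big(1+|\nabla\Psi|^2-|X|^2+\frac{b^2+m_0-m_1}m|X|^2-i\,\frac{F+\dv(b^2X)}m\Big)\Psi.
\]
Using Lemma~\ref{L:tube}(a) and $b\leq a\leq\sqrt{m_0}+b$, we find that on this set
\[
|H_Vu|\leq2\sqrt{m_0}+|X|^2\sqrt{m_0-m_1}+|F|/b+\Lambda(b+|db|).
\]
The first and last terms are square integrable, and the other two are continuous with compact support. Outside $\supp m_0$ we have $a=b$, $m_1=0$ and $|B\Psi|\leq1+|P\Psi|$, so there
\[
|H_Vu|\leq b\,(1+2|P\Psi|)\leq\Lambda(b+|db|).
\]
Hence $H_Vu\in L^2(\vbn)$, that is, $u\in\Dom(H_{\max})$.

Finally, by~\eqref{E:P} and Lemma~\ref{L:tube}(b),
\[
\IM(H_{\max}u,u)=-\int\dv(mX)\,d\mu=-1-\int\dv(b^2X)\,d\mu.
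\]
This is not zero, because of~\eqref{E:b} and the bound $|\dv(b^2X)|\leq\Lambda^2(b+|db|)^2$. So $H_{\max}$ is not symmetric, and $H_V|_{\vcomp}$ is not essentially self-adjoint. \hfill$\square$

\section{Proof of Corollary~\ref{C:2}}\label{S:pfc2}
Suppose that the series in~\eqref{E:series} converges for $(y_k)$, and put $r_k=r(y_k)$. Then $r_k\to\infty$, so the intervals $[r_k,r_{k+1}]$ with $r_k<r_{k+1}$ cover $[r_1,\infty)$. Therefore
\[
\int_{r_1}^\infty\frac{dt}{\alpha(t)}\leq\sum_k\frac{d_g(y_k,y_{k+1})}{\alpha(r_k)}
\leq\frac12\sum_k\Big(d_g(y_k,y_{k+1})^2+\frac1{q(y_k)}\Big)<\infty.
\]

Conversely, suppose that $\int_0^\infty dt/\alpha<\infty$. Put $r_1=0$ and $r_{k+1}=r_k+1/\alpha(r_k)$. Let $y_k$ be the point at distance $r_k$ from $x_0$ on a fixed minimizing ray from $x_0$. For this sequence the series equals $2\sum_k\alpha(r_k)^{-2}$. It converges, because $\alpha(r_{k+1})^{-2}\leq\int_{r_k}^{r_{k+1}}dt/\alpha$. \hfill$\square$

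\begin{remark}\label{R:V}
Theorem 2.7 of~\cite{Mil} assumes that $V$ is $\mathcal D_{\loc}$-decomposable, that $H_V\geq-(\alpha\circ r)^2$, and that $f(t)=t\alpha(t)$ belongs to $\mathscr V$. The last condition means that $f$ is positive and $C^1$, that $f'$ is increasing, that $tf'/f$ has a finite limit greater than $1$, and that $\int^\infty(f')^{-1}(s)\,s^{-2}\,ds=\infty$.

It follows that, on some interval $[R,\infty)$, the function $\alpha$ is increasing, at least $1$, and comparable to $f'$. By Tonelli's theorem,
\[
\int_R^\infty\frac{dt}{f'(t)}=\int_{f'(R)}^\infty\frac{(f')^{-1}(s)-R}{s^2}\,ds=\infty,
\]
so $\int_R^\infty dt/\alpha=\infty$. By Lemma~\ref{L:Mil}, $H_V$ is locally semibounded. Formula~\eqref{E:ims}, with a partition of unity of two terms, then gives $H_V\geq-(\alpha(\max(r,R))+C)^2$ for some $C>0$. Corollary~\ref{C:2} now shows that $H_V|_{\vcomp}$ is essentially self-adjoint.
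\end{remark}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{L:smooth}
Let $f$ be an $L$-Lipschitz function on a Riemannian manifold, and let $\epsilon$ be a positive continuous function. Then there is a smooth $\tilde f$ with $|f-\tilde f|\leq\epsilon$ and $|d\tilde f|\leq L+1$.

If the manifold is complete, there are smooth compactly supported functions $\phi_k$ with $0\leq\phi_k\leq1$ and $|d\phi_k|\leq1/k$, which equal $1$ on any given compact set for all large $k$.
\end{lemma}

The first assertion is proved in~\cite{AFLR}. For the second, apply the first to the distance from a point, and compose the result with slowly varying cut-off functions on $\mathbb R$.

\begin{lemma}\label{L:small}
For every positive continuous function $\epsilon$ on a Riemannian manifold, there is a smooth function $b>0$ with $b+|db|\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $(\beta_j)_{j\geq1}$ be a locally finite smooth partition of unity with compact supports. Choose $c_j>0$ with $c_j(\beta_j+|d\beta_j|)\leq2^{-j}\epsilon$, and put $b=\sum_jc_j\beta_j$.
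\end{proof}

The last lemma is taken from~\cite{Mil}. Part (a) is shown in section 5 there, on the basis of Lemma VII.4 and Theorem XII.1 of~\cite{Gu}. Part (b) is Lemma 3.4 there.

\begin{lemma}\label{L:Mil}
Let $(M,g)$ be geodesically complete, let $d\mu$ be the Riemannian volume, and let $D=\nabla$.
\begin{enumerate}
\item[(a)] If $V$ is $\mathcal D_{\loc}$-decomposable, then $V$ is locally admissible, and $H_V$ is bounded below on the smooth sections supported in any fixed compact set.
\item[(b)] If $V=V_1-V_2$ is locally admissible and $u\in\Dom(H_{\max})$, then $u\in W^{1,2}_{\loc}(\vbn)$ and $\langle V_1u,u\rangle\in L^1_{\loc}(M)$.
\end{enumerate}
\end{lemma}

\end{document}
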